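\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\X}{\bm X}
\newcommand{\XX}{\mathbb X}
\newcommand{\BB}{\mathbf B}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sU}{\mathsf U}
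\newcommand{\sH}{\mathsf H}
\newcommand{\ff}{\mathsf f}
\newcommand{\fg}{\mathsf g}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\cn}[1]{\langle #1\rangle_s}
\newcommand{\bk}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\law}{Law}

\begin{document}
\title[A short proof for rough McKean--Vlasov equations]
{A short proof of well-posedness for McKean--Vlasov equations with rough common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H10, 60L20}
\keywords{McKean--Vlasov equation; rough path; stochastic sewing.}

\begin{abstract}
Friz, Hocquet and L\^e proved that a McKean--Vlasov equation driven by a Brownian motion and a deterministic rough path, with progressive coefficients, has a unique solution, and that this solution is locally Lipschitz in the data. We give a short, self-contained proof under the same regularity assumptions. It consists of a single contraction on the whole time interval and uses no solution theory for rough stochastic differential equations.
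\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix Euclidean spaces $V,\bar V,W$, a Brownian motion $B$ in $\bar V$, and a deterministic $\alpha$-H\"older rough path $\X=(X,\XX)$ over $V$, with $\alpha\in(\frac13,\frac12]$. This note concerns the $W$-valued equation
\begin{equation}\label{MV}
\left\{\begin{aligned}
&dY_t=b_t(Y_t,\mu_t)\,dt+\sigma_t(Y_t,\mu_t)\,dB_t+(f_t,f'_t)(Y_t,\mu_t)\,d\X_t,\\
&\mu_t=\law(Y_t),\qquad Y_0=\xi .
\end{aligned}\right.
\end{equation}
The coefficients are random and progressive, and $f'$ describes how $f$ follows $X$ in time. The measure argument ranges over $\mathcal P_q(W)$, the laws with a finite moment of order $q\ge0$. We reprove the main result of Friz, Hocquet and L\^e \cite{FHL25}.

\begin{theorem*}
Let $b,\sigma$ be bounded and Lipschitz, and let $(f,f')$ be a controlled field of class $\C^\gamma$ with $\gamma>1/\alpha$ (Assumption~\ref{ass}). For every $\xi\in L_q(\F_0)$, equation \eqref{MV} has exactly one solution (Theorem~\ref{thm:wp}), and the solution is a locally Lipschitz function of the data (Theorem~\ref{thm:stab}).
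\end{theorem*}

The stability estimate printed in \cite{FHL25} needs two small corrections. Remark~\ref{rem:compare} states them and shows by example that neither can be avoided.

For $f=0$ the theory is classical \cite{Szn91}, and Brownian common noise is treated in \cite{CD18}. Rough mean-field equations were studied in \cite{CL15,BCD20,CN21}. Lipschitz, progressive $b$ and $\sigma$ were reached in \cite{FHL25}, and that result is an input to the Fokker--Planck theory of \cite{BFS25}. A different fixed point for rough stochastic differential equations (RSDEs), set on a space of martingales, appears in \cite{DFP26}. It relies on the existing moment estimates for RSDEs, and its authors indicate an extension to law-dependent $b$ and $\sigma$. We know of no proof of the theorem above other than that of \cite{FHL25}.

That proof has two layers. With the law frozen, \eqref{MV} is an RSDE, to which the a priori bound, the well-posedness theorem and the stability theorem of \cite{FHL21} are applied. A second fixed point then matches the law. It needs long composition estimates for measure-dependent fields, and it is run on short intervals that are afterwards joined. We replace both layers by one argument with three ingredients.
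\begin{enumerate}[(1)]
\item The conditional remainder of a controlled process is carried as a third, independent coordinate. The chain rule for such \emph{triples} does not mention the driving path, so processes controlled by different paths can be subtracted and interpolated. The Lipschitz estimate for composition with $f$ then reduces to the plain bound for composition with $Df$.
\item The derivative of a Lions lift vanishes in conditionally centred directions. We deduce this in a few lines from the law of large numbers. Thanks to (1), it is used only once, and only for first derivatives.
\item Increments are measured only over intervals $[s,t]$ of length at most $h$, with weight $e^{-s/h}$. The Picard map then contracts on all of $[0,T]$, and the same inequality gives existence, uniqueness and stability.
\end{enumerate}
Beyond textbook facts, chiefly the Burkholder--Davis--Gundy (BDG) inequality, everything we use is proved below.

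Several ideas are borrowed. The setting comes from \cite{FHL25}, whose Remark~3.14 suggests working with the lifted equation directly, without carrying this out. Controlled paths are due to Gubinelli \cite{Gub04} and stochastic sewing to L\^e \cite{Le20}. The maximal form of sewing, and the use of a set defined by conditional moments with a metric defined by ordinary moments, come from \cite{FHL21}. Local expansions and induction over scales go back to Davie \cite{Dav08}, and exponential weights to Bielecki \cite{Bie56}. Writing a difference of compositions as a product, by differentiating along a segment, is used for rough differential equations in \cite[Chapter~8]{FH20}. The fact in (2) is a form of Lions' structure theorem; see \cite{CD18,WZ17,Ber26}. Our proof of it is a variant of the averaging arguments of \cite{JST06,Svi10}, on which \cite{FHL25} also draws.

\medskip
\noindent\textbf{Outline.} Section~\ref{sec:not} fixes notation and Section~\ref{sec:main} states the results. Sections~\ref{sec:law}, \ref{sec:comp} and \ref{sec:proof} contain ingredients (2), (1) and (3) respectively. The appendix proves the sewing lemma.

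\section{Notation and preliminaries}\label{sec:not}

\subsection{Basic notation}
We work on a stochastic basis $(\Omega,\mathcal G,\{\F_t\}_{t\le T},\PP)$ with the usual conditions, on which $B$ is a Brownian motion. We fix
\[
q\ge0,\qquad m\ge2,\qquad 1\vee q\le p\le m,\qquad 2<\gamma\le3 .
\]
For $s\le u\le t$ put $\tau=t-s$, $\delta Y_{s,t}=Y_t-Y_s$ and $\delta A_{s,u,t}=A_{s,t}-A_{s,u}-A_{u,t}$. The subscript $s,t$ is often dropped, and $0/0=0$. We write $\|\cdot\|_r$ for the $L_r$-norm and
\[
\E_s=\E(\,\cdot\,|\F_s),\qquad \cn U=(\E_s|U|^m)^{1/m}.
\]
Thus $\|\cn U\|_m=\|U\|_m$ and, since $m\ge2$, $\E_s(|U_1||U_2|)\le\cn{U_1}\cn{U_2}$. Bounds on random variables hold almost surely for each fixed choice of times. Measurability in Banach spaces is strong measurability. An adapted process that is continuous in probability is identified with a progressive modification. Constants hidden in $\les$ depend only on the exponents, the dimensions, $T$, and the number $M$ of Assumption~\ref{ass}.

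\subsection{Lifts and regularity along $L_p$}
Let $\Omega'$ be an atomless Polish probability space with a measure-preserving map $\pi\colon\Omega'\to\Omega$. Put
\[
E=W\times L_q(\Omega';W),\qquad \cX=W\times L_p(\Omega';W),\qquad |(y,\eta)|_{\cX}=|y|+\|\eta\|_p .
\]
A function $g$ on $W\times\mathcal P_q(W)$ is identified with its \emph{Lions lift} $(y,\eta)\mapsto g(y,\law\eta)$ on $E$. The lift of a random variable $U$ on $\Omega$ is
\[
\hat U(\omega)=(U(\omega),\,U\circ\pi),
\]
so that $g(\hat U)=g(U,\law U)$. If $U$ is $\LL(V,W)$-valued, we read $\hat U$ as an element of $\LL(V,\cX)$. In both cases $|\hat U|\le|U|+\|U\|_p$.

Functions on $E$ are differentiated in directions from $\cX$ only. For $\kappa=k+\kappa_0$ with $k\in\mathbb N_0$ and $\kappa_0\in(0,1]$, let $\C^\kappa$ be the space of functions $g$, with values in a given Banach space, that are $k$ times Fr\'echet differentiable on each coset of $\cX$ and satisfy
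\[
|g|_\kappa=\sum_{j=0}^k|D^jg|_\infty+\sup_{x-x'\in\cX}\frac{|D^kg(x)-D^kg(x')|}{|x-x'|_\cX^{\kappa_0}}<\infty .
\]
This is the space $\C^\kappa_{b,p,q}$ of \cite{FHL25}. Every segment used below lies in one coset, where ordinary Banach space calculus applies. If $G$ is an integrable $\C^\kappa$-valued random variable and $U\in L_q(\F_s)$, then
\begin{equation}\label{freeze}
\E_s[G(\hat U)]=(\E_sG)(\hat U).
\end{equation}
This is clear for simple $G$ and follows in general by approximation.

\subsection{Rough paths and sewing}
For a two-parameter function let $|A|_\kappa=\sup_{s<t}|A_{s,t}|/\tau^\kappa$. A rough path is a pair $\X=(X,\XX)$ with $|\X|_\alpha=|\delta X|_\alpha+|\XX|_{2\alpha}<\infty$ and $\delta\XX_{s,u,t}=\delta X_{s,u}\otimes\delta X_{u,t}$. The following version of the stochastic sewing lemma \cite{Le20,FHL21} is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:sew}
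Let $I\subset[0,T]$ be a compact interval and $\eps>0$. For $s\le t$ in $I$, let $A_{s,t}$ be a $W$-valued $\F_t$-measurable random variable, continuous in $t$, with $A_{s,s}=0$. Suppose that for $s\le u\le t$ in $I$,
\begin{equation}\label{sewhyp}
\Big\|\sup_{v\in[u,t]}|\delta A_{s,u,v}|\Big\|_m\le K\tau^{\frac12+\eps},\qquad
\|\E_s\delta A_{s,u,t}\|_m\le K\tau^{1+\eps}.
\end{equation}
Then there is a continuous adapted process $\mathcal A$ on $I$ such that $J=\delta\mathcal A-A$ satisfies
\begin{equation}\label{sewcon}
\Big\|\sup_{v\in[s,t]}|J_{s,v}|\Big\|_m\les K\tau^{\frac12+\eps},\qquad
\|\E_sJ_{s,t}\|_m\les K\tau^{1+\eps}.
\end{equation}
Any adapted process whose remainder satisfies $\|J\|_m=o(\tau^{1/2})$ and $\|\E_sJ\|_m=o(\tau)$, uniformly as $\tau\to0$, has the same increments as $\mathcal A$.
\end{lemma}

By the last assertion, $\delta\mathcal A$ is linear in $A$ and is unchanged by restriction to a subinterval. It also commutes with multiplication by $\mathbf 1_F$ for $F\in\F_{\min I}$.

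\section{Assumptions and main results}\label{sec:main}

Fix exponents $0<\beta'\le\beta\le\alpha$ with
\begin{equation}\label{expo}
\alpha+(\gamma-1)\beta>1,\qquad \alpha+\beta+\beta'>1 .
\end{equation}

\subsection{Triples and fields}
\begin{definition}
A \emph{triple} $\sY=(Y,Y',Q^Y)$ in a Banach space $\mathcal Y$ consists of adapted processes $Y$ in $\mathcal Y$ and $Y'$ in $\LL(V,\mathcal Y)$, and of $\F_s$-measurable random variables $Q^Y_{s,t}$ in $\mathcal Y$ that vanish for $s=t$. It is \emph{$X$-controlled} if
\[
Q^Y_{s,t}=\E_sR^Y_{s,t},\qquad\text{where}\quad R^Y_{s,t}=\delta Y_{s,t}-Y'_s\delta X_{s,t}.
\]
For any triple we define the $\F_s$-measurable random variables
\[
[\sY]^{\kappa,\kappa'}_{s,t}=\frac{\cn{\delta Y_{s,t}}}{\tau^{\kappa}}+\frac{\cn{\delta Y'_{s,t}}}{\tau^{\kappa'}}+\frac{|Q^Y_{s,t}|}{\tau^{\kappa+\kappa'}},
\qquad
N_{s,t}(\sY)=|Y_s|+|Y'_s|+[\sY]_{s,t},
\]
where $[\sY]$ without superscripts means $[\sY]^{\beta,\beta'}$.
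\end{definition}

Triples form a vector space, whichever paths control them. A progressive pair $(Y,Y')$ belongs to the space $\mathbf D_X^{\kappa,\kappa'}L_{m,\infty}$ of \cite{FHL25} if, for its $X$-controlled triple, $|Y'_s|+[\sY]^{\kappa,\kappa'}_{s,t}$ is bounded by a constant.

A \emph{field} is a triple $\fg=(g,g',Q^g)$ of functions on $E$, where $(g,g')$ is progressive in $\C^{\gamma-1}\times\C^{\gamma-2}$ and $Q^g$ takes values in $\C^{\gamma-2}$. Put
\[
\Gamma_{s,t}(\fg)=|g_s|_{\gamma-1}+|g'_s|_{\gamma-2}+[\fg]_{s,t}+\frac{\cn{\delta Dg_{s,t}}}{\tau^{\beta'}},
\qquad \bk\fg_n=\sup_{s\le t}\|\Gamma_{s,t}(\fg)\|_n .
\]
In the last two terms of $\Gamma$, functions on $E$ carry the supremum norm.

\subsection{The equation}
The coefficients $b,\sigma,f,f'$ are Lions lifts with values in $W$, $\LL(\bar V,W)$, $\LL(V,W)$ and $\LL(V,\LL(V,W))$. We take $b,\sigma$ to be progressive in the space of bounded Borel functions, and $\xi\in L_q(\F_0)$. Let $\ff=(f,f',Q^f)$ be the $X$-controlled triple of $(f,f')$.

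\begin{assumption}\label{ass}
For a finite constant $M$ and all $t$:
\begin{enumerate}[(A)]
\item $\ff$ is a field, and $|\X|_\alpha$, $\bk\ff_\infty$ and $|b_t|_\infty+|\sigma_t|_\infty$ are at most $M$;
\item $(f,f')$ is progressive in $\C^\gamma\times\C^{\gamma-1}$, and $\bk{D\ff}_\infty$ and $|b_t|_1+|\sigma_t|_1$ are at most $M$.
\end{enumerate}
Here $D\ff=(Df,Df',DQ^f)$, which is the $X$-controlled field of $(Df,Df')$ because $D$ commutes with $\E_s$.
\end{assumption}

For $\beta=\beta'=\alpha$, condition \eqref{expo} reads $\gamma>1/\alpha$, and (A)--(B) become \cite[Assumption~3.8]{FHL25}. The next definition is \cite[Definition~3.7]{FHL25}, whose integrability condition on $b,\sigma$ is automatic under (A).

\begin{definition}\label{def:sol}
Let $Y$ be continuous and adapted, with $Y_0=\xi$ and $Y_t\in L_q$. Put $Z=f(\hat Y)$ and $Z'=Df(\hat Y)\hat Z+f'(\hat Y)$. Then $Y$ is a \emph{solution} of \eqref{MV} if:
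\begin{enumerate}[(i)]
\item $(Z,Z')\in\mathbf D_X^{\kappa,\kappa'}L_{m,\infty}$ for some $\kappa,\kappa'\in[0,1]$ with $\alpha+(\alpha\wedge\kappa)>\frac12\vee(1-\kappa')$;
\item we have
\begin{equation}\label{davie}
\delta Y_{s,t}=\int_s^tb_r(\hat Y_r)\,dr+\int_s^t\sigma_r(\hat Y_r)\,dB_r+Z_s\delta X_{s,t}+Z'_s\XX_{s,t}+J_{s,t},
\end{equation}
where $\|\cn J\|_\infty=o(\tau^{1/2})$ and $\|\E_sJ\|_\infty=o(\tau)$, uniformly as $\tau\to0$.
\end{enumerate}
The \emph{triple of the solution} is the $X$-controlled triple $\sY$ with $Y'=f(\hat Y)$.
\end{definition}

\begin{theorem}\label{thm:wp}
Under \textup{(A)} and \textup{(B)}, equation \eqref{MV} has a unique solution $Y$, and $(Y,f(\hat Y))$ belongs to $\mathbf D_X^{\alpha,\beta}L_{m,\infty}$.
\end{theorem}

Given a second set of data $(\bar\xi,\bar b,\bar\sigma,\bar f,\bar f',\bar\X)$, with $\bar X$-controlled field $\bar\ff$, put
\begin{align*}
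\varDelta={}&\|\xi-\bar\xi\|_p+\big\|1\wedge|\xi-\bar\xi|\big\|_m+|\delta X-\delta\bar X|_\alpha+|\XX-\bar\XX|_{\alpha+\beta}\\
&+\sup_t\big\||b_t-\bar b_t|_\infty+|\sigma_t-\bar\sigma_t|_\infty\big\|_m+\bk{\ff-\bar\ff}_m .
\end{align*}

\begin{theorem}[Stability]\label{thm:stab}
Let $\beta<\alpha$. Suppose that the first set of data satisfies \textup{(A)} and \textup{(B)}, that the second satisfies \textup{(A)}, and that $\xi-\bar\xi\in L_p$. If $Y,\bar Y$ are solutions of the two equations, with triples $\sY,\bar\sY$, then
\begin{equation}\label{stab}
\Big\|\sup_{t\le T}|\delta Y_{0,t}-\delta\bar Y_{0,t}|\Big\|_m+\sup_{s<t}\big\|[\sY-\bar\sY]^{\alpha,\beta}_{s,t}\big\|_m\les\varDelta .
\end{equation}
\end{theorem}

\begin{remark}[Comparison with \cite{FHL25}]\label{rem:compare}
Theorem~3.10 of \cite{FHL25} is Theorem~\ref{thm:wp} with $\beta=\beta'=\alpha$ and $p=m$. Theorem~3.11 there corresponds to Theorem~\ref{thm:stab}, after its $\beta'$ is replaced by $\beta\wedge\beta'$. The second term of \eqref{stab} collects its three H\"older seminorms, and $\bk{\ff-\bar\ff}_m$ is equivalent to the sum of its two distances between fields. There are two differences.

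(a) The printed estimate also has $\sup_t\|Y_t-\bar Y_t\|_m$ on the left, and it omits $\|1\wedge|\xi-\bar\xi|\|_m$ on the right. For $p=m$ that form follows at once from \eqref{stab}. For $p<m$ it fails, even for increments. Take $dY=\sin Y\,dt$, $\xi=0$ and $\bar\xi=\mathbf 1_F$. The left side of \eqref{stab} is of order $\PP(F)^{1/m}$, while $\|\xi-\bar\xi\|_p=\PP(F)^{1/p}$.

(b) The printed constant $M$ does not bound the barred coefficients, but the estimate must depend on such a bound. Take $V=W=\mathbb R$, $\xi=\bar\xi=1$, $X=\bar X=0$ and $\XX_{s,t}=\bar\XX_{s,t}=t-s$. Let $\bar f(y)=k\sin y$ and let all other coefficients vanish. Then $Y\equiv1$ and $\bar Y_t=y(k^2t)$, where $\dot y=\sin y\cos y$. The interval $[0,k^{-2}]$ shows that the left side of \eqref{stab} is at least of order $k^{2(\alpha+\beta)}$. But $\varDelta$ is of order $k$, and $2(\alpha+\beta)>1$.
\end{remark}

\section{Law-invariance}\label{sec:law}

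\begin{lemma}\label{lem:law}
Let $g$ be a Lions lift that is differentiable along $\cX$. If $\zeta\in L_q(\F_s)$ and $\eta\in L_p$ with $\E_s\eta=0$, then $Dg(y,\zeta\circ\pi)(0,\eta\circ\pi)=0$ for every $y\in W$.
\end{lemma}

\begin{proof}
The quantity in question is $\ell=\frac{d}{d\lambda}\big|_{\lambda=0}\,g(y,\law(\zeta+\lambda\eta))$, so it depends only on the joint law of $(\zeta,\eta)$. Being atomless, $\Omega'$ carries a sequence $(\zeta^*,\eta_1,\eta_2,\dots)$ with any prescribed law. Choose it so that each $(\zeta^*,\eta_i)$ has the law of $(\zeta,\eta)$ and the $\eta_i$ are conditionally independent given $\zeta^*$. Then $\ell=Dg(y,\zeta^*)(0,\eta_i)$ for every $i$, and by linearity
\[
\ell=Dg(y,\zeta^*)\big(0,\tfrac1n(\eta_1+\dots+\eta_n)\big).
\]
Given $\zeta^*$, the $\eta_i$ are i.i.d.\ and centred, since $\E(\eta|\zeta)=0$. By the law of large numbers, the conditional $p$-th moment of their average tends to $0$, and it is dominated by that of $\eta_1$. So the average tends to $0$ in $L_p$, and $\ell=0$.
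\end{proof}

For $U\in L_m$, the vector $\E_s\hat U=(\E_sU,U\circ\pi)$ differs from $\widehat{\E_sU}$ by $(0,\eta\circ\pi)$, where $\eta=U-\E_sU$. Applying the lemma to $f_s(\omega,\cdot)$ for each $\omega$, we obtain under (A)
\begin{equation}\label{commute}
\E_s\big[Df_s(\hat\zeta)\hat U\big]=Df_s(\hat\zeta)\,\widehat{\E_sU},\qquad \zeta\in L_q(\F_s).
\end{equation}

\section{Composition lemmas}\label{sec:comp}

From now on we assume
\begin{equation}\label{strict}
\beta<\alpha,\qquad\beta'<(\gamma-2)\beta .
\end{equation}
Condition \eqref{expo} is open and says that $1-\alpha-\beta<\min\{\beta',(\gamma-2)\beta\}$. So \eqref{strict} can be arranged by lowering $\beta'$ and, if $\beta=\alpha$, also $\beta$. This multiplies $M$ and $\varDelta$ by at most a constant. It weakens only the last assertion of Theorem~\ref{thm:wp} for $\beta=\alpha$, which we recover at the end of that proof.

Fix $s<t\le s+1$. Call a $W$-valued triple $\sY$ \emph{tame} if $Y_s\in L_q$, $|Y'_s|\vee|Y'_t|\le M$ and $[\sY]_{s,t}\le1$. Let $\hat\sY$ denote the componentwise lift. Since $p\le m$, every $W$-valued triple satisfies
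\begin{equation}\label{liftnorm}
[\hat\sY]_{s,t}\le[\sY]_{s,t}+3\|[\sY]_{s,t}\|_m .
\end{equation}
Hence $|\hat Y'_s|+|\hat Y'_t|+[\hat\sY]_{s,t}\les1$ if $\sY$ is tame. For a field $\fg$ with $\bk\fg_m<\infty$, define $\fg(\sY)=(Z,Z',Q^Z)$ by
\begin{equation}\label{chain}
\begin{gathered}
Z=g(\hat Y),\qquad Z'=Dg(\hat Y)\hat Y'+g'(\hat Y),\\
Q^Z_{s,t}=Q^g_{s,t}(\hat Y_s)+Dg_s(\hat Y_s)\hat Q^Y_{s,t}+\E_sS^g_{s,t},
\end{gathered}
\end{equation}
where
\[
S^g_{s,t}=g_t(\hat Y_t)-g_t(\hat Y_s)-Dg_s(\hat Y_s)\delta\hat Y_{s,t}.
\]
This definition is linear in $\fg$ and involves no driving path.

\begin{lemma}\label{lem:consistent}
Assume \textup{(A)}. If $\sY$ is $X$-controlled, then so is $\ff(\sY)$.
\end{lemma}

\begin{proof}
Expanding both sides shows that $R^Z=R^f(\hat Y_s)+Df_s(\hat Y_s)\hat R^Y+S^f$. Apply $\E_s$ and use \eqref{freeze} and \eqref{commute}.
\end{proof}

\begin{lemma}\label{lem:bound}
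If $\sY$ is tame, then $N_{s,t}(\fg(\sY))\les\Gamma_{s,t}(\fg)$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_{s,t}(\fg)$. Clearly $|Z_s|+|Z'_s|\les\Gamma$. For every $x$ on the segment from $\hat Y_s$ to $\hat Y_t$,
\[
|Dg_t(x)-Dg_s(\hat Y_s)|+|g'_t(x)-g'_s(\hat Y_s)|\le\Lambda:=|\delta Dg|_\infty+|\delta g'|_\infty+\Gamma|\delta\hat Y|^{\gamma-2}.
\]
By Jensen's inequality and \eqref{strict}, $\cn\Lambda\les\Gamma\tau^{\beta'}$. The mean value inequality gives
\[
|\delta Z|\le|\delta g|_\infty+\Gamma|\delta\hat Y|,\qquad
|\delta Z'|\le\Lambda(1+|\hat Y'_t|)+\Gamma|\delta\hat Y'|,\qquad
|S^g|\le\Lambda|\delta\hat Y| .
\]
Therefore $\cn{\delta Z}\les\Gamma\tau^\beta$, $\cn{\delta Z'}\les\Gamma\tau^{\beta'}$, and
\[
|Q^Z|\le|Q^g|_\infty+\Gamma|\hat Q^Y|+\cn\Lambda\cn{\delta\hat Y}\les\Gamma\tau^{\beta+\beta'}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lip}
Assume \textup{(A)} and \textup{(B)}. Let $\sY,\bar\sY$ be tame, and let $\sU=\sY-\bar\sY$ satisfy $U_s\in L_p$. Then
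\[
N_{s,t}\big(\ff(\sY)-\ff(\bar\sY)\big)\les1\wedge N_{s,t}(\hat\sU).
\]
\end{lemma}

\begin{proof}
The bound by a constant follows from Lemma~\ref{lem:bound}. For $\lambda\in[0,1]$ the triple $\sY^\lambda=\bar\sY+\lambda\sU$ is tame. Put $\sH=(D\ff)(\sY^\lambda)$. Lemma~\ref{lem:bound}, applied to the field $D\ff$, gives $N_{s,t}(\sH)\les1$. Also $|H_t|+|H'_t|\les1$ by (B).

We differentiate \eqref{chain} along $\sY^\lambda$. By the symmetry of $D^2f$,
\[
\partial_\lambda S^f=H_t\hat U_t-Df_t(\hat Y^\lambda_s)\hat U_s-D^2f_s(\hat Y^\lambda_s)[\delta\hat Y^\lambda,\hat U_s]-H_s\delta\hat U
=S^{Df}\hat U_s+\delta H\,\delta\hat U .
\]
The other terms of \eqref{chain} are differentiated by the chain and product rules. With Fubini's theorem for the term $\E_sS^f$, we obtain
\[
\ff(\sY)-\ff(\bar\sY)=\int_0^1\Big(H\hat U,\ \ H'\hat U+H\hat U',\ \ Q^H\hat U_s+H_s\hat Q^U+\E_s[\delta H\,\delta\hat U]\Big)\,d\lambda .
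\]
It remains to bound $N_{s,t}$ of the integrand by a multiple of $N=N_{s,t}(\hat\sU)$. The first two components are $\les N$ at time $s$. The identity $\delta(H\hat U)=\delta H\,\hat U_s+H_t\,\delta\hat U$, and its analogues for the other two products, give
\[
\cn{\delta(H\hat U)}\les N\tau^\beta,\qquad
\cn{\delta(H'\hat U)}+\cn{\delta(H\hat U')}\les N(\tau^\beta+\tau^{\beta'}).
\]
By Cauchy--Schwarz, the third component is $\les N(\tau^{\beta+\beta'}+\tau^{2\beta})$. Since $\beta'\le\beta$, the claim follows.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{The Picard map}
Assume (A) and let $h\in(0,1]$. \emph{No constant hidden in $\les$ depends on $h$.} Let $\BB_h$ be the set of $X$-controlled $W$-valued triples such that
\[
Y_0=\xi,\qquad Y'_0=f_0(\hat\xi),\qquad |Y'_t|\le M\ \text{ for all }t,\qquad[\sY]_{s,t}\le1\ \text{ for }\tau\le h .
\]
For triples $\sY,\bar\sY$ with difference $\sU$, put
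\[
d_h(\sY,\bar\sY)=\sup_{0<t-s\le h}e^{-s/h}\,\|[\sU]_{s,t}\|_m .
\]
Summing increments along the grid $h\mathbb N_0$ produces a geometric series, so
\begin{equation}\label{sup}
\|U_s-U_0\|_m+\|U'_s-U'_0\|_m\les e^{s/h}d_h(\sY,\bar\sY).
\end{equation}
Hence $d_h$ is a metric on $\BB_h$, up to modifications. It is complete. Indeed, along a Cauchy sequence $Y_t-\xi$ and $Y'_t$ converge in $L_m$ by \eqref{sup}. The conditions defining $\BB_h$ and the Cauchy bounds then pass to the limit for each fixed $(s,t)$.

For $\sY\in\BB_h$ let $\sZ=\ff(\sY)$, $A_{s,t}=Z_s\delta X_{s,t}+Z'_s\XX_{s,t}$ and
\[
P_t=\xi+\int_0^tb_r(\hat Y_r)\,dr+\int_0^t\sigma_r(\hat Y_r)\,dB_r+\delta\mathcal A_{0,t},
\]
where $\mathcal A$ is given by Lemma~\ref{lem:sew}. Let $\Phi(\sY)$ be the $X$-controlled triple with first two components $(P,Z)$. Put $J=\delta\mathcal A-A$ and $\eps=\alpha+\beta+\beta'-1>0$. Bars denote the same objects for the second set of data.

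\begin{proposition}\label{prop:picard}
Let $\sY\in\BB_h$ and $0<t-s\le h$.
\begin{enumerate}[\upshape(a)]
\item Under \textup{(A)}, $\Phi(\sY)$ is well defined, $P$ is continuous, and
\[
\cn{J_{s,t}}\les\tau^{\frac12+\eps},\qquad|\E_sJ_{s,t}|\les\tau^{1+\eps},\qquad[\Phi(\sY)]^{\alpha,\beta}_{s,t}\les1 .
\]
\item For data as in Theorem~\ref{thm:stab} and $\bar\sY\in\bar\BB_h$,
\[
\tau^{-\alpha}\Big\|\sup_{v\in[s,t]}|\delta P_{s,v}-\delta\bar P_{s,v}|\Big\|_m+\big\|[\Phi(\sY)-\bar\Phi(\bar\sY)]^{\alpha,\beta}_{s,t}\big\|_m\les e^{s/h}\big(d_h(\sY,\bar\sY)+\varDelta\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemmas~\ref{lem:consistent} and \ref{lem:bound}, $\sZ$ is $X$-controlled and $N_{s,t}(\sZ)\les1$. So for $s\le u\le v\le t$,
\begin{equation}\label{factors}
\begin{gathered}
\cn{R^Z_{s,u}}\les\tau^\beta,\qquad|\E_sR^Z_{s,u}|\les\tau^{\beta+\beta'},\qquad\cn{\delta Z'_{s,u}}\les\tau^{\beta'},\\
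|\delta X_{u,v}|\les\tau^\alpha,\qquad|\XX_{u,v}|\les\tau^{\alpha+\beta}.
\end{gathered}
\end{equation}
The identity $\delta\XX_{s,u,v}=\delta X_{s,u}\otimes\delta X_{u,v}$ gives
\begin{equation}\label{defect}
-\delta A_{s,u,v}=R^Z_{s,u}\,\delta X_{u,v}+\delta Z'_{s,u}\,\XX_{u,v}.
\end{equation}
As $\alpha+\beta=1+\eps-\beta'\ge\frac12+\eps$, we get
\[
\Big\langle\sup_{v\in[u,t]}|\delta A_{s,u,v}|\Big\rangle_s\les\tau^{\frac12+\eps},\qquad|\E_s\delta A_{s,u,t}|\les\tau^{1+\eps}.
\]
Since $Z$ and $Z'$ are bounded, \eqref{sewhyp} holds on all of $[0,T]$ with some finite constant. So $\mathcal A$ exists and is continuous.

For $F\in\F_s$, the family $\mathbf 1_FA$ satisfies \eqref{sewhyp} on $[s,t]$ with $K\les\PP(F)^{1/m}$. Thus $\|\mathbf 1_FJ\|_m\les\PP(F)^{1/m}\tau^{\frac12+\eps}$ and $\|\mathbf 1_F\E_sJ\|_m\les\PP(F)^{1/m}\tau^{1+\eps}$. As $F$ is arbitrary, these are the two claimed bounds on $J$. Finally,
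\begin{equation}\label{expand}
\begin{aligned}
\delta P_{s,t}&=\int_s^tb_r(\hat Y_r)\,dr+\int_s^t\sigma_r(\hat Y_r)\,dB_r+Z_s\delta X_{s,t}+Z'_s\XX_{s,t}+J_{s,t},\\
Q^P_{s,t}&=\E_s\int_s^tb_r(\hat Y_r)\,dr+Z'_s\XX_{s,t}+\E_sJ_{s,t}.
\end{aligned}
\end{equation}
With the conditional BDG inequality, this gives $\cn{\delta P}\les\tau^\alpha$ and $|Q^P|\les\tau^{\alpha+\beta}$. We already know that $\cn{\delta Z}\les\tau^\beta$.

(b) Let $\sU=\sY-\bar\sY$ and $K=e^{s/h}(d_h(\sY,\bar\sY)+\varDelta)$. Since $|U'_0|\les1\wedge|\hat U_0|+|f_0-\bar f_0|_\infty$, we have $\|U'_0\|_m\les\varDelta$. For $s\le u\le v\le t$, write $U_u=U_0+(U_u-U_0)$ and use \eqref{liftnorm} and \eqref{sup} to get
\[
\big\|1\wedge N_{u,v}(\hat\sU)\big\|_m\les\big\|1\wedge|U_0|\big\|_m+\|U_0\|_p+\|U'_0\|_m+e^{u/h}d_h(\sY,\bar\sY)\les K .
\]
Apply Lemmas~\ref{lem:lip} and \ref{lem:bound} to the two parts of
\[
\sZ-\bar\sZ=\big(\ff(\sY)-\ff(\bar\sY)\big)+(\ff-\bar\ff)(\bar\sY).
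\]
This yields $\|N_{u,v}(\sZ-\bar\sZ)\|_m\les K$. Similarly,
\[
|b_u(\hat Y_u)-\bar b_u(\hat{\bar Y}_u)|\les1\wedge|\hat U_u|+|b_u-\bar b_u|_\infty ,
\]
which has $L_m$-norm $\les K$, and the same holds for $\sigma$.

Let $R^{\bar Z}$ be the remainder of $\bar Z$ with respect to $\bar X$. Then
\[
R^Z_{u,v}-R^{\bar Z}_{u,v}=\delta(Z-\bar Z)_{u,v}-(Z'_u-\bar Z'_u)\delta X_{u,v}-\bar Z'_u\,\delta(X-\bar X)_{u,v},
\]
and the conditional expectation of this quantity given $\F_u$ is $Q^Z_{u,v}-Q^{\bar Z}_{u,v}$. Consequently, on every subinterval of $[s,t]$, each of the five bounds \eqref{factors} holds for the difference of the unbarred and barred quantities, in $L_m$ and with an extra factor $K$.

Now subtract the two versions of \eqref{defect}, using $ax-\bar a\bar x=(a-\bar a)x+\bar a(x-\bar x)$ in each product. We find that $A-\bar A$ satisfies \eqref{sewhyp} on $[s,t]$ with a constant $\les K$. So $J-\bar J$ satisfies \eqref{sewcon}. Subtract the two versions of \eqref{expand} in the same way. With the BDG inequality, this gives
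\[
\Big\|\sup_{v\in[s,t]}|\delta P_{s,v}-\delta\bar P_{s,v}|\Big\|_m\les K\tau^\alpha,\qquad
\|Q^P_{s,t}-Q^{\bar P}_{s,t}\|_m\les K\tau^{\alpha+\beta}.
\]
We already know that $\|\delta Z-\delta\bar Z\|_m\les K\tau^\beta$.
\end{proof}

\subsection{Existence and uniqueness}
Let $\theta=\min\{\alpha-\beta,\beta-\beta'\}>0$. Every triple satisfies
\begin{equation}\label{gain}
[\sY]_{s,t}\le h^\theta\,[\sY]^{\alpha,\beta}_{s,t}\qquad\text{for }\tau\le h\le1 .
\end{equation}
Fix $h_0\in(0,1]$ such that $Ch_0^\theta\le\frac12$ for each of the finitely many constants $C$ to which \eqref{gain} is applied below. These constants do not depend on $h$, so $h_0$ depends only on the parameters allowed in $\les$. By Proposition~\ref{prop:picard} and \eqref{gain}, $\Phi$ maps $\BB_{h_0}$ into itself and, for data as in Theorem~\ref{thm:stab},
\begin{equation}\label{contract}
d_{h_0}\big(\Phi(\sY),\bar\Phi(\bar\sY)\big)\le\tfrac12\big(d_{h_0}(\sY,\bar\sY)+\varDelta\big),\qquad\sY\in\BB_{h_0},\ \bar\sY\in\bar\BB_{h_0}.
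\end{equation}

\begin{lemma}\label{lem:apriori}
Under \textup{(A)}, the triple $\sY$ of any solution lies in $\BB_{h_0}$ and satisfies $\Phi(\sY)=\sY$.
\end{lemma}

\begin{proof}
The processes $Z,Z'$ of Definition~\ref{def:sol} are bounded. So for small $\tau$, \eqref{davie} gives $\cn{\delta Y}\les\tau^\alpha$ and $|Q^Y|\les\tau^{2\alpha}$. Since $|\delta Y'|\le|\delta f|_\infty+M|\delta\hat Y|$, it follows that
\begin{equation}\label{local}
[\sY]^{\alpha,\beta}_{s,t}\les1\qquad\text{for all sufficiently small }\tau .
\end{equation}
By \eqref{gain}, $\sY\in\BB_h$ for $h=2^{-k}h_0$ and some $k$, which may depend on $Y$. The first two components of $\ff(\sY)$ are $Z,Z'$. Hence \eqref{davie} and the uniqueness in Lemma~\ref{lem:sew} give $\Phi(\sY)=\sY$.

Suppose that $\sY\in\BB_h$ and $2h\le h_0$. Proposition~\ref{prop:picard}(a) gives $[\sY]^{\alpha,\beta}_{s,t}\les1$ for $\tau\le h$. This bound extends to $\tau\le2h$, with a larger constant: split $[s,t]$ at its midpoint $u$ and use
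\begin{equation}\label{split}
Q^Y_{s,t}=Q^Y_{s,u}+\E_sQ^Y_{u,t}+(\E_s\delta Y'_{s,u})\,\delta X_{u,t}.
\end{equation}
By \eqref{gain}, $\sY\in\BB_{2h}$. The constants are the same at each step, so after $k$ steps $\sY\in\BB_{h_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
By \eqref{gain}, $\BB_{h_0}$ contains the $X$-controlled triple of the pair $(\xi+f_0(\hat\xi)\delta X_{0,t},\,f_0(\hat\xi))$, so it is not empty. Taking equal data in \eqref{contract} shows that $\Phi$ is a contraction of $\BB_{h_0}$. Let $\sY$ be its fixed point.

Then $Y=P$ is continuous and $Y'=f(\hat Y)$, so $\ff(\sY)$ has the components $Z,Z'$ of Definition~\ref{def:sol}. Condition (ii) there follows from Proposition~\ref{prop:picard}(a). Condition (i) holds with $(\kappa,\kappa')=(\beta,\beta')$, by Lemma~\ref{lem:bound} for $\tau\le h_0$ and by the boundedness of $Z,Z'$ for $\tau>h_0$. So $Y$ is a solution. By Lemma~\ref{lem:apriori} it is the only one.

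The derivation of \eqref{local} did not use \eqref{strict}, so \eqref{local} holds for the original $\beta\le\alpha$. Finitely many applications of \eqref{split} extend it to all $s<t$. Thus $(Y,Y')\in\mathbf D_X^{\alpha,\beta}L_{m,\infty}$.
\end{proof}

\subsection{Continuous dependence}
\begin{proof}[Proof of Theorem~\ref{thm:stab}]
By Lemma~\ref{lem:apriori}, $\sY\in\BB_{h_0}$ and $\bar\sY\in\bar\BB_{h_0}$ are fixed points of $\Phi$ and $\bar\Phi$. In particular $d_{h_0}(\sY,\bar\sY)\le2<\infty$, and \eqref{contract} gives $d_{h_0}(\sY,\bar\sY)\le\varDelta$. The right side in Proposition~\ref{prop:picard}(b) is therefore at most $2e^{T/h_0}\varDelta$.

This bounds the second term of \eqref{stab} for $\tau\le h_0$. Summing the maximal estimate over $\lceil T/h_0\rceil$ intervals bounds the first term. For $\tau>h_0$ it suffices to bound the three numerators in $[\sY-\bar\sY]^{\alpha,\beta}_{s,t}$. Each has $L_m$-norm $\les\varDelta$, by \eqref{sup}, the bound $\|Y'_0-\bar Y'_0\|_m\les\varDelta$, and the formula $Q^Y_{s,t}=\E_s\delta Y_{s,t}-Y'_s\delta X_{s,t}$.
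\end{proof}

\appendix
\section{Proof of the sewing lemma}\label{app}

We follow the dyadic argument of \cite{Le20}, on a fixed grid. Let $t_0<t_1<\cdots$ be finitely many times and $U_k\in L_m(\F_{t_{k+1}})$. Subtracting conditional means and applying the BDG and Minkowski inequalities gives
\begin{equation}\label{bdg}
\Big\|\max_j\Big|\sum_{k<j}U_k\Big|\Big\|_m\les\sum_k\|\E_{t_k}U_k\|_m+\Big(\sum_k\|U_k\|_m^2\Big)^{1/2}.
\end{equation}
To prove uniqueness, apply \eqref{bdg} to the increments of the difference of two candidates along equally spaced partitions. The right side tends to $0$ with the mesh.

For existence, let $A^n_{s,t}$ be the sum of $A$ over the cells into which $2^{-n}\mathbb Z$ cuts $[s,t]$. It is continuous in $t$. Fix $s<t$ and choose $n_0\in\mathbb Z$ with $2^{-n_0-1}<\tau\le2^{-n_0}$. At level $n_0$ there is at most one cut, so $A^{n_0}-A$ satisfies the bounds \eqref{sewcon} on $[s,t]$, directly by \eqref{sewhyp}.

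At level $n\ge n_0$ there are at most $5\cdot2^n\tau$ cells $[t_k,t_{k+1}]$. At the next level each is cut at most once, at a point $u_k$; put $u_k=t_k$ if it is not cut. For $v\in[t_j,t_{j+1}]$,
\[
A^n_{s,v}-A^{n+1}_{s,v}=\sum_{k<j}\delta A_{t_k,u_k,t_{k+1}}+\delta A_{t_j,u_j\wedge v,v}.
\]
Estimate the sum by \eqref{bdg}. For the last term, take the supremum over $v$ within each cell and use $\|\max_j|G_j|\|_m\le(\sum_j\|G_j\|_m^2)^{1/2}$, which holds since $m\ge2$. By \eqref{sewhyp},
\[
\Big\|\sup_{v\in[s,t]}|A^n_{s,v}-A^{n+1}_{s,v}|\Big\|_m\les K\tau^{1/2}2^{-n\eps},\qquad
\|\E_s(A^n_{s,t}-A^{n+1}_{s,t})\|_m\les K\tau\,2^{-n\eps}.
\]
Summing over $n\ge n_0$ shows that $A^n_{s,\cdot}$ converges uniformly, almost surely and in $L_m$, to a continuous adapted limit $\mathcal A_{s,\cdot}$, and that $\mathcal A_{s,\cdot}-A_{s,\cdot}$ satisfies \eqref{sewcon}.

Finally, let $a=\min I$. The difference $A^n_{a,t}-A^n_{a,s}-A^n_{s,t}$ is a single value of $\delta A$ on an interval of length at most $2^{-n}$, so it tends to $0$ in $L_m$. Hence $\mathcal A_t=\mathcal A_{a,t}$ has increments $\mathcal A_{s,t}$ and is the required process.\qed

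\end{document}
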